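# Dynamical Breaking of CPT and the Maximal Baryon Yield of Defect Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

A static network of CP violating defects produces no baryons, while a moving one may. We determine how many it can produce, without assuming a model of CP violation. Within linear diffusive transport, CPT and the second law bound the CP violating source by the friction on the defect. For defects whose two faces are alike, this limits the production rate to order $v^{3/2}$ for walls and $v^2\sqrt{\ln(1/v)}$ for strings. The coefficients are explicit, and at small velocity $v$ they are optimal to within a factor $\sqrt2$. The bound for strings extends, up to a numerical constant, to curved and accelerating networks. Conversely, in local baryogenesis with a monotone core the two faces never cancel.

## 1. Introduction

In Ref. [1] Prokopec, Brandenberger, Davis and Trodden examined the symmetries behind defect-mediated electroweak baryogenesis [2]. In that scenario sphalerons remain active inside topological defects, and a CP odd phase $\theta$ varies across the cores. They found that a static defect is its own CPT image and makes no baryons, and that dissipation during the ordering of the network lifts this obstruction. Their argument does not say how much baryon number a given amount of dissipation allows. The purpose of this letter is to answer that question.

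The quantitative results obtained since then rest on models or estimates of the CP violating source. Cline, Espinosa, Moore and Riotto [3] argued that a slow string produces baryons at a rate proportional to $v^2$. They estimated the coefficient and concluded that non-superconducting strings fall short by ten orders of magnitude. Domain walls are more promising [4,5]. Azzola, Matsedonskyi and Weiler [6] have solved the transport equations for a plane wall with a semiclassical force on top quarks. They too find an extra power of $v$ when the two faces of the wall are alike. One would like to know whether a different source, or the curvature and acceleration of a real network, could remove this suppression.

Our starting point is borrowed from irreversible thermodynamics. Onsager reciprocity [7] and the second law limit the coupling between any two processes [8], and hence limit currents in terms of entropy production [9]. (Thermodynamic constraints on driven sphalerons have recently been studied for warm inflation [10].) Section 2 adapts these ideas to a background in which time reversal is broken. They do not, however, capture the cancellation between the two faces of a defect.

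In this letter we will bound the effect of that cancellation for every source, for any number of species and to all orders in the reaction rates, washout included. This is our main result, Eq. (6). We then show that it is nearly attained and extend it to curved strings.

## 2. How Strong Can a CP Violating Source Be?

We use the diffusion equations of electroweak baryogenesis [11,12]. The plasma is at rest at temperature $T$, the defects are nonrelativistic, and the slow variables are the particle minus antiparticle densities $n=\chi\mu$. The vector $\mu$ of chemical potentials obeys

$$
\chi\dot\mu=-A\mu+S,\qquad A=-\sigma\nabla^2+R({\bf x},t). \tag{1}
$$

The susceptibility $\chi$ and the conductivity $\sigma$ are constant, symmetric, positive matrices. Let $D$ be the smallest diffusion constant, so that $\sigma\ge D\chi$. The reaction matrix is $R=\sum_j(\Gamma_j/2T)\,b_jb_j^T\ge0$. Reaction $j$ changes the particle numbers by $\pm b_j$ and occurs $\Gamma_j({\bf x},t)$ times per unit time and volume. We write $\langle f,g\rangle=\int f\cdot g$ and $\|f\|_X^2=\langle f,Xf\rangle$.

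Let $q$ be the constant vector of baryon numbers. Then $b_j\cdot q=3$ for weak sphalerons, and $b_j\cdot q=0$ for all other reactions. The baryon number $B=\langle q,\chi\mu\rangle$ and the total sphaleron rate enter through

$$
\dot B=\langle q,S-A\mu\rangle,\qquad \gamma\equiv\|q\|_A^2=\frac{9}{2T}\int\Gamma_{\rm sph}. \tag{2}
$$

The source is $S=M\dot\phi$, where $\phi$ stands for the fields of the defect and $M$ is a linear operator which we leave unspecified. This covers local baryogenesis, where $S\propto\Gamma_{\rm sph}b_{\rm sph}\dot\theta$. It also covers non-local baryogenesis, where $S$ is the divergence of a current driven by reflection or by a classical force.

The plasma acts back on the defect. Let $f$ be the drag force conjugate to $\phi$, so that the defects do work at the rate $\dot W=\langle\dot\phi,f\rangle$ beyond the change in equilibrium free energy. In linear response $f=F\dot\phi-M'\mu$. By the Kubo formula, $M$ and $M'$ are time integrals of the equilibrium correlator of $\dot n$ and $f$, taken in opposite time orders.

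Onsager related the two orders by T. Here T is broken, but CPT serves equally well. It acts on bosonic tensor operators as the inversion $x^\mu\to-x^\mu$, so $\dot n$ and the force on a scalar field are both even. Thus $M'$ is the transpose of $M$ evaluated in the spatially inverted background. In an isotropic plasma the inversion affects only local terms containing $\epsilon_{ijk}$, which we omit, as Eq. (1) already does. (For a plane wall, or a straight string without a current, a rotation undoes the inversion and nothing need be omitted.) Hence $M'=M^T$.

The rate of heat production is then

$$
P=\dot W-\frac{d}{dt}\frac12\|\mu\|_\chi^2=P_0-2\langle\mu,S\rangle+\|\mu\|_A^2, \tag{3}
$$

where $P_0=\langle\dot\phi,F\dot\phi\rangle$ is the frictional power at $\mu=0$. The sign supplied by CPT is essential, since for $M'=-M^T$ the source would drop out of (3). The second law requires $P\ge0$ for every $\mu$, that is,

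$$
\langle S,A^{-1}S\rangle\equiv\sup_w\left[2\langle w,S\rangle-\|w\|_A^2\right]\le P_0 . \tag{4}
$$

*The CP violating source is bounded by the friction.* Everything below is derived from (1) and (4).

A first consequence holds for any motion of any network. Replace $\mu$ by $\mu+cq$ in (3). The result, $P-2c\dot B+c^2\gamma$, is non-negative for all $c$, so $\dot B^2\le\gamma P$. Start from $\mu=0$ in a volume $V$, and put ${\cal N}=\int\gamma\,dt$ and $\chi_B=q\cdot\chi q$. The Schwarz inequality gives $B^2\le{\cal N}\int P\,dt$ and $B^2\le\chi_BV\|\mu\|_\chi^2$. Therefore

$$
W\ \ge\ \frac{B^2}{\cal N}+\frac{B^2}{2\chi_BV}. \tag{5}
$$

The first term has the form of the speed limits of Ref. [9]. The conclusion of Ref. [1], that no baryons are made without dissipation, is the case $W=0$.

For steady motion $P_0=\eta v^2$, with $\eta$ the friction coefficient, so this argument still allows $\dot B\sim v\sqrt{\gamma\eta}$. The question is then: *how much of this survives when the two faces of a defect work against each other?*

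## 3. Defects with Two Faces

Consider a wall, a straight string or a monopole, of codimension $d=1,2,3$, moving along $x$ with constant speed $v$. Integrals now run over the $d$ transverse directions. For walls and strings $\dot B$, $\gamma$ and $\eta$ are thus taken per unit area or length.

We assume that $R$ is even and $S$ is odd under inversion through the centre. This holds when $\theta$ has the same profile on both sides, as in Ref. [1] and in the even case of Ref. [6]. Outside a radius $a$ we take $S$ and $\Gamma_{\rm sph}$ to vanish and $R$ to be constant. We will show that *for all such rates and sources*

$$
|\dot B|\le\frac v2\sqrt{\frac{\gamma\eta\,\varepsilon_d}{1+\varepsilon_d}}, \tag{6}
$$

$$
\varepsilon_d=\frac{p\,K_{d/2-1}(p)}{d\,K_{d/2}(p)}+p^2,\qquad p=\frac{va}{D}, \tag{7}
$$

where $K_\nu$ is the modified Bessel function. To leading order at small $p$ this reads

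$$
\frac{\dot B^2}{\gamma\eta v^2}\le
\begin{cases}
p/4 & \text{walls,}\\
(p^2/8)\ln(1/p) & \text{strings,}\\
p^2/3 & \text{monopoles.}
\end{cases} \tag{8}
$$

To define the steady state we add a uniform decay rate $\omega>0$ and write $A_\omega=A+\omega\chi$. The solutions then fall off exponentially, and we may integrate by parts. The bound will not depend on $\omega$, which is sent to zero at the end. In the frame of the defect, consider Eq. (1) together with an adjoint problem:

$$
(A_\omega-v\chi\partial_x)\mu=S,\qquad (A_\omega+v\chi\partial_x)u=Rq . \tag{9}
$$

These imply $\langle Rq,\mu\rangle=\langle u,S\rangle$. Since $Aq=Rq$, Eq. (2) becomes

$$
\dot B=\langle\psi,S\rangle,\qquad\psi=q-u . \tag{10}
$$

The function $\psi$ is the baryon number eventually left by a particle injected at a given point. Such kernels have been used for bubble walls in Ref. [13].

Split $u$ into even and odd parts $u_\pm$. Multiplying its equation by $u$ and integrating gives

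$$
\|u\|_{A_\omega}^2=\langle u_+,Rq\rangle\le\|u_+\|_R^2+\gamma/4 .
$$

The term $\|u_+\|_R^2$ also occurs on the left and cancels. This, and the odd part of the equation for $u$, yield

$$
\|u_-\|_{A_\omega}^2+\|\nabla u_+\|_\sigma^2\le\frac\gamma4,\qquad A_\omega u_-=-v\chi\,\partial_xu_+ . \tag{11}
$$

Now put $\kappa=v/D$, $w_0=A_\omega^{-1}S$ and $w_\kappa=(A_\omega+\kappa^2\sigma)^{-1}S$. Because $S$ is odd,

$$
-\dot B=\langle u_-,S\rangle=\langle u_-,A_\omega(w_0-w_\kappa)\rangle-v\langle\chi\partial_xu_+,w_\kappa\rangle .
$$

The last term is at most $\kappa\|\nabla u_+\|_\sigma\|w_\kappa\|_\sigma$ in magnitude, since $\chi\le\sigma/D$. Expanding the square, one also finds

$$
\|w_0-w_\kappa\|_{A_\omega}^2+\kappa^2\|w_\kappa\|_\sigma^2=\langle S,w_0-w_\kappa\rangle .
$$

The Schwarz inequality and (11) therefore give

$$
\dot B^2\le\frac\gamma4\left\langle S,\left[A_\omega^{-1}-(A_\omega+\kappa^2\sigma)^{-1}\right]S\right\rangle . \tag{12}
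$$

The bracket suppresses every perturbation whose range is short compared with the diffusion length $D/v$. Such perturbations dissipate energy, but they hardly distinguish the front of the defect from the back.

It remains to show that a source confined to the core puts little weight at long range. For an odd function $w$ on the ball $r\le a$, let $Q_\kappa(w)$ be the minimum of $\|w\|_{A_\omega}^2+\kappa^2\|w\|_\sigma^2$ over all continuations to $r>a$. Then

$$
\langle S,(A_\omega+\kappa^2\sigma)^{-1}S\rangle=\max_w\,[2\langle w,S\rangle-Q_\kappa(w)] .
$$

It is enough to prove that

$$
Q_\kappa\le(1+\varepsilon_d)\,Q_0 . \tag{13}
$$

Indeed, the second term in (12) is then at least $1/(1+\varepsilon_d)$ times the first, and the first is at most $\eta v^2$ by (4).

Choose a basis of species in which $\sigma=1$ and the exterior value of $R+\omega\chi$ is diagonal, with entries $m^2$. Expand the values of $w$ at $r=a$ in orthonormal harmonics. Only odd orders $l\ge1$ occur, and for a wall only $l=1$. A component of amplitude $c$ has the decaying continuation $r^{1-d/2}K_\nu(r\sqrt{m^2+\kappa^2})$, with $\nu=l+d/2-1$. Its exterior contribution to $Q_\kappa$ is

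$$
a^{d-2}|c|^2\,\Lambda_l\!\left(\sqrt{m^2a^2+p^2}\right),\qquad \Lambda_l(z)=l+d-2+\frac{zK_{\nu-1}(z)}{K_\nu(z)} . \tag{14}
$$

As a minimum of functions affine in $z^2$, $\Lambda_l$ is concave in $z^2$. Its increase due to $p$ is thus largest at $m=0$, where it equals $pK_{\nu-1}(p)/K_\nu(p)$. This in turn is largest at $l=1$, because $K_\nu(p)=\int_0^\infty e^{-p\cosh t}\cosh\nu t\,dt$ is log-convex in $\nu$.

The interior gradient energy of the same component is at least that of its harmonic extension, $l\,a^{d-2}|c|^2$. Adding (14) at $p=0$ gives $Q_0\ge d\,a^{d-2}\sum|c|^2$. So the exterior part of $Q_\kappa-Q_0$ is at most $Q_0$ times the first term of (7).

The interior part is $\kappa^2\int_{r<a}|w|^2$. Odd functions satisfy $\int_{r<a}|w|^2\le a^2\int_{r<a}|\nabla w|^2$. For $d\ge2$ this follows from the angular gradient alone, and for $d=1$ from $w(0)=0$. The interior part is therefore at most $p^2Q_0$. This proves (13), and with it (6).

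The result is stable against corrections to the source. The equation preceding (11) implies $\|\psi\|_A^2=\gamma-2\langle u,Rq\rangle+\|u\|_A^2\le\gamma$. By (10), an extra source $S_1$ of any symmetry, with $\langle S_1,A^{-1}S_1\rangle\le\delta^2\eta v^2$, changes $\dot B$ by at most $\delta\,v\sqrt{\gamma\eta}$. Corrections to the forces or to the reaction biases of second order in velocity have $\delta=O(v)$. They leave the first two lines of (8) unchanged.

## 4. Is the Bound Reached?

We now solve two examples with a single species, setting $q=1$, $\sigma=D\chi$ and $R=\chi\Gamma$. In each the source has an amplitude $c\propto v$ which saturates (4). They test the inequality and are not meant as particle physics models.

For a wall take $\Gamma=g\,\delta(x)$ and $S=c\,[\delta(x-a)-\delta(x+a)]$. Then $\gamma=\chi g$ and $\eta v^2=2ac^2/D\chi$. As $\omega\to0$, the solution of (9) is $u=g/(g+v)$ for $x>0$ and $u=g\,e^{vx/D}/(g+v)$ for $x<0$. Hence

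$$
\dot B=-\frac{c\,g}{g+v}\,(1-e^{-p}) . \tag{15}
$$

The last factor is familiar from Ref. [2]. At $g=v$ we find $\dot B^2/\gamma\eta v^2=(1-e^{-p})^2/8p$. At small $p$ this is $p/8$, one half of (8).

For a string take $\Gamma=(hD/a)\,\delta(r-a)$ and $S=(c/a)\cos\varphi\;\delta(r-a)$. Then $\gamma=2\pi D\chi h$ and $\eta v^2=\pi c^2/[D\chi(2+h)]$. The substitution $\psi=e^{vx/2D}\Psi$ removes the drift from (9), and the angular modes of $\Psi$ decouple. On the circle $r=a$,

$$
\psi=e^{(p/2)\cos\varphi}\sum_{n=-\infty}^{\infty}\frac{(-1)^nI_n(p/2)\,e^{in\varphi}}{1+h\,I_n(p/2)K_n(p/2)} . \tag{16}
$$

The rate is $\dot B=\pi c\,\psi_1$, where $\psi_1$ is the coefficient of $\cos\varphi$. At small $p$,

$$
\psi_1\simeq\frac p2\left[\frac1{1+h\ln(1/p)}-\frac1{1+h/2}\right]. \tag{17}
$$

At $h=1/\ln(1/p)$ this gives $\dot B^2/\gamma\eta v^2\simeq(p^2/16)\ln(1/p)$, again one half of (8).

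*For slow walls and strings, the bound (6) cannot be lowered by more than a factor $\sqrt2$.* In particular, no pure $v^2$ law holds uniformly in the rates. When washout is weak, (17) gives a rate proportional to $v^2\ln(1/v)$, and (15) gives a rate linear in the speed.

There is also a converse to the absence of baryogenesis for static defects. Take one species, and let $\Gamma$ be bounded, non-increasing in $r$ and positive near the centre. Let $S\ne0$ be odd in $x$ and of one sign for $x>0$. This includes the local mechanism of Ref. [1], $S\propto\Gamma\dot\theta$, whenever $\theta$ is monotone in $r$. By the Feynman–Kac formula,

$$
\psi({\bf x})={\rm E}\,\exp\left(-\int_0^\infty\Gamma({\bf X}_t)\,dt\right), \tag{18}
$$

where ${\bf X}_t$ starts at ${\bf x}$ and diffuses with drift $-v$ along $x$.

We compare the starting points $\pm x$, with $x>0$, by reflection coupling [14]. Give the two paths the same motion in the other directions, and let

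$$
X_t=x-vt+\beta_t,\qquad X'_t=-x-vt-\beta_t
$$

with a common Brownian motion $\beta_t$. Once they meet, let them move together. Before they meet, $X'_t\le X_t$ and $X_t+X'_t=-2vt\le0$, so $|X'_t|\ge|X_t|$. The path that starts behind the defect therefore never sees the larger $\Gamma$.

With positive probability the paths have not met by some time after $a/v$, and the first then lingers where $\Gamma>0$. At such times $X'_t<-a$, where $\Gamma=0$. Thus $\psi$ is strictly larger at $-x$ than at $x$, and (10) shows that *the trailing face wins for every $v>0$, whatever the strength of diffusion and washout.*

## 5. Networks in the Expanding Universe

Strings in a network are curved, they accelerate, and their diffusion tails overlap. Curvature also permits a production rate linear in the velocity, proportional to ${\bf k}\cdot{\bf v}$ with ${\bf k}$ the curvature vector. We now bound all of these effects together.

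Consider smooth closed strings of total length at most ${\cal L}$ in a periodic box, for $0\le t\le\tau$, with $\mu(0)=0$. Let $z$ be the arc length and ${\bf y}$ the position in the normal plane, with $r=|{\bf y}|$. Assume that normal discs of radius $\ell$ do not intersect, so that $|{\bf k}|\le1/\ell$. Assume also that the curvature and the normal velocity ${\bf v}$ satisfy

$$
|\partial_z{\bf k}|\le\ell^{-2},\qquad|{\bf v}|\le v,\qquad|\partial_z{\bf v}|\le v/\ell,\qquad|\dot{\bf v}|\le v/\tau .
$$

The rates depend only on $r$. Each element of string carries the source of a straight string with the same velocity, $S\,d^3x=({\bf v}\cdot\hat{\bf y})\,c(r)\,d^2y\,dz$. Put $\lambda=\min(\ell/2,\,D/v,\,\sqrt{D\tau})$ and suppose that $\lambda\ge2a$. We claim that

$$
|B(\tau)|\le C\sqrt{\cal N}\,\frac Z\lambda,\qquad Z^2=\eta v^2{\cal L}\tau\,a^2\ln\frac\lambda a . \tag{19}
$$

Here and below $C$ denotes numerical constants, independent of the rates, the source and the number of species.

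Let $\psi=q-u$ now solve $\chi\dot\psi=A\psi$ backwards from $\psi(\tau)=q$. Then $B(\tau)=\int\langle\psi,S\rangle\,dt$. The argument leading to (11) gives

$$
\frac12\|u(0)\|_\chi^2+\int_0^\tau\|\nabla\psi\|_\sigma^2\,dt\le\frac{\cal N}4 . \tag{20}
$$

We will use one elementary fact twice. If a function supported in $r\le\lambda$ has zero mean on every circle about the string, then in its integral against $\psi$ we may subtract from $\psi$ its mean on each circle. What remains of $\psi$ has norm at most $C\lambda\|\nabla\psi\|$.

Let $A_\perp$ be the operator $A$ for a straight string. Let $G(r)\cos\varphi$ be its static response to $c(r)\cos\varphi$, and $E(r)$ the part of $\|G\cos\varphi\|_{A_\perp}^2$ that lies outside radius $r$. By (4), $E(0)\le\eta$. For $r>a$, integration by parts gives

$$
E=-\pi r\,G\cdot\sigma G'\le\frac{\pi r^2}2\left(G'\cdot\sigma G'+\frac{G\cdot\sigma G}{r^2}\right)\le-\frac r2E' .
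$$

So $E\le\eta a^2/r^2$, a decay estimate of Saint-Venant type [15]. Since $-E'\ge\pi\,G\cdot\sigma G/r$ at all $r$,

$$
\int_{r<\lambda}G\cdot\sigma G\,d^2y\le4\int_0^\lambda rE\,dr\le2\eta a^2\left(1+2\ln\frac\lambda a\right). \tag{21}
$$

Define $w=({\bf v}\cdot\hat{\bf y})\,G(r)\,\zeta(r/\lambda)$, where the smooth cutoff $\zeta$ equals one for $r\le\lambda/2$ and zero for $r\ge\lambda$. By (21), the $\sigma$-norm of $w$ over space and time is at most $CZ$.

We have $({\bf v}\cdot\hat{\bf y})\,c=A_\perp w+S'$, where $S'$ collects the terms with derivatives of $\zeta$. It has zero mean on circles, and

$$
\int S'\cdot\sigma^{-1}S'\,d^2y\le Cv^2E(\lambda/2)/\lambda^2\le C\eta v^2a^2/\lambda^4 .
$$

Its contribution to $B$ therefore obeys (19).

For the rest, note that $d^3x=J\,d^2y\,dz$, with $J=1-{\bf k}\cdot{\bf y}$ between $1/2$ and $3/2$. Multiply the equation for $\psi$ by $w/J$ and integrate, using a normal frame parallel transported along $z$:

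$$
\int\psi\cdot A_\perp w\,d^2y\,dz=\int\left[w\cdot\chi\dot\psi-\frac{w\cdot\sigma({\bf k}\cdot\nabla)\psi}{J}-\frac{\partial_z\psi\cdot\sigma\,\partial_z(w/J)}{J}\right]d^2y\,dz . \tag{22}
$$

By (20), the time integrals of the last two terms are at most $C\sqrt{\cal N}Z/\ell$.

In the first term write $\dot\psi=d\psi/dt-{\bf V}\cdot\nabla\psi$. Here $d/dt$ follows a point of a normal disc carried along without rotation about the string, and its velocity satisfies $|{\bf V}|\le3v/2$. The term in ${\bf V}$ contributes at most $C\sqrt{\cal N}Z\,v/D$.

Integrate the term in $d\psi/dt$ by parts in time. The line element shrinks at the rate ${\bf k}\cdot{\bf v}$, so $\chi\psi$ is now integrated against $dw/dt-({\bf k}\cdot{\bf v})w$. This has zero mean on circles and contributes at most

$$
C\sqrt{\cal N}Z\,\frac\lambda D\left(\frac1\tau+\frac v\ell\right).
$$

The boundary term at $t=\tau$ vanishes, since $\psi$ is constant there. The one at $t=0$ is at most $C\|u(0)\|_\chi Z/\sqrt{D\tau}$. By (20) and the definition of $\lambda$, every term is bounded by $C\sqrt{\cal N}Z/\lambda$. This proves (19).

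The remainder of this section consists of order of magnitude estimates, with $C$ set to one. In the friction dominated regime, strings of tension $U$ have separation $\xi\sim vt$, with $\xi^2\sim Ut/\eta$ [16]. Take $\ell\sim\xi$, $\tau\sim t$ and ${\cal L}/V\sim\xi^{-2}$. Then $\xi\lambda\sim tD_*$, where $D_*=\min(D,U/\eta)$.

Bulk sphalerons freeze out at $T\simeq130$ GeV [17]. There the entropy density is $s\simeq44\,T^3$ and $1/t\simeq3.5\times10^{-16}\,T$. Let $\Gamma_l$ be the sphaleron rate per unit length. With $D\simeq6/T$ [12] and $\ln(\lambda/a)\simeq20$, Eq. (19) gives

$$
\frac{n_B}s\lesssim\frac a{s\,tD_*}\sqrt{\frac{9\Gamma_l\eta}{2T}\ln\frac\lambda a}\ \sim\ 10^{-17}\,\frac D{D_*}\,(aT)\sqrt{\frac{\Gamma_l\eta}{T^5}} . \tag{23}
$$

To be generous, we give the string the friction of a perfectly reflecting cylinder in radiation of energy density $\rho$, namely $\eta=\pi\rho a\simeq100\,aT^4$. For the gauge strings with the highest rate, Ref. [3] measured $\Gamma_l\simeq0.06\,\alpha_w^2T^2$. With $aT\sim10$ we obtain $n_B/s\lesssim3\times10^{-17}$ for $U\gtrsim(10\ {\rm TeV})^2$, and $3\times10^{-15}$ for $U=(1\ {\rm TeV})^2$. The observed value is $9\times10^{-11}$. These limits lie above the estimate of Ref. [3] because they allow the strongest source compatible with the second law.

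For a wide core, $\Gamma_l\simeq\pi a^2\times8\times10^{-7}\,T^4$ [17] and $U\gtrsim a^2T^4$. Equation (23) then reaches the observed value only if $aT\gtrsim3\times10^3$, about a hundred sphaleron sizes. This gives a target for superconducting strings, which Ref. [3] left open, although we have not included their magnetohydrodynamics.

## 6. Conclusions

We have turned the link between dissipation and baryon production found in Ref. [1] into inequalities that hold for every CP violating source in linear diffusive transport. For symmetric defects the bound (6) applies at any reaction rates, and for slow walls and strings it is optimal to within $\sqrt2$. It persists for smooth string networks in the form (19). Reconnections, the final collapse of loops and asymmetric cores are covered only by the weaker bound (5). Relativistic defects and plasma flow lie outside our treatment.

It is instructive to compare with a first order transition. A bubble wall has a single face, so nothing cancels and production can start at order $v\sqrt{\gamma\eta}$. The same is true of a domain wall across which $\theta$ is odd. A symmetric wall loses at least a factor of order $\sqrt p$, and a string a factor of order $p\sqrt{\ln(1/p)}$. The wall does better because the charge it displaces cannot diffuse around it, and so extends out to the distance $D/v$ at which the direction of motion is felt.

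In summary, *CPT forbids baryogenesis by a defect at rest, and it also ties the source on a moving defect to the friction. The friction, the sphaleron rate and the ratio of the core size to the diffusion length then set a limit on the baryon yield that no choice of CP violation can exceed.*
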